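\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ex}[thm]{Example}
\newtheorem{cnstr}[thm]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\bd}{\partial}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Filling pseudo-Anosov mapping tori along the degeneracy slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Surgery on closed orbits of a pseudo-Anosov mapping torus with oriented invariant foliations produces a taut foliation unless some orbit is filled along its degeneracy slope. Zung asked what these remaining fillings are, and suggested on experimental grounds that they are L-spaces. We show that every closed oriented 3-manifold is such a filling, for one fixed map of the torus. It follows from the same argument that every closed oriented 3-manifold contains a knot all of whose integral surgeries carry Anosov flows. We also construct degeneracy fillings of a single orbit which are hyperbolic rational homology spheres, have left-orderable fundamental group, and are not L-spaces.
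\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The L-space conjecture \cite{BGW,Juh} predicts that three properties of an irreducible rational homology sphere $Y$ always occur together:
\begin{enumerate}
\item $Y$ carries a co-orientable taut foliation;
\item $\pi_1(Y)$ is left-orderable;
\item $Y$ is not a Heegaard Floer L-space.
\end{enumerate}

Pseudo-Anosov mapping tori are a rich source of test cases. Call a pseudo-Anosov map $\phi$ of a closed oriented surface \emph{positive} if its invariant foliations are orientable and $\phi$ preserves their orientations. We include the Anosov maps of the torus. Each closed orbit in the mapping torus $M_\phi$ has a distinguished slope, the \emph{degeneracy slope}, cut out by its stable leaves. When $\phi$ is positive, a good deal is known about the surgeries which avoid this slope:
\begin{itemize}
\item They carry co-orientable taut foliations, made by splitting the stable foliation and filling the complement with saddles. See \cite[Construction 3.2]{Zung}, which builds on \cite{Gabai}.
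\item They have left-orderable fundamental groups when all the slopes have the same sign. This is the main theorem of Zung \cite[Theorem 1.1]{Zung}.
\item They carry Anosov flows when every orbit is left with two prongs \cite{Fried,Goodman,Shannon}.
\end{itemize}

None of these constructions applies to the degeneracy slope. In the last question of \cite{Zung}, Zung asks about this case and reports experiments which suggest that the fillings are L-spaces. If that were so, the presence of a degeneracy slope would decide on which side of the L-space conjecture a surgery lies.

This paper answers that question in the negative. Its scope is limited to the question: we prove no implication of the L-space conjecture, and we do not construct taut foliations on the degeneracy fillings.

\begin{thm}\label{thm:universal}
Let $\phi$ be the map $\begin{psmallmatrix}2&1\\1&1\end{psmallmatrix}$ of the torus. Every closed, connected, oriented 3-manifold is obtained from $M_\phi$ by surgery on finitely many closed orbits, each along its degeneracy slope.
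\end{thm}

Thus the L-space conjecture for the degeneracy fillings of this one flow is the whole L-space conjecture. If other slopes are allowed, a single degeneracy slope suffices.

\begin{thm}\label{thm:knot}
Every closed, connected, oriented 3-manifold contains a framed knot $K$ with the following properties.
\begin{enumerate}
\item Every non-trivial surgery on $K$ carries a co-orientable taut foliation.
\item Every integral surgery on $K$ carries a transitive Anosov flow.
\item For one choice of sign, every surgery on $K$ whose coefficient has that sign has left-orderable fundamental group.
\end{enumerate}
\end{thm}

Both theorems are short deductions from Ghrist's work on universal templates \cite{Ghrist,GHS}, and both use many orbits. One might still hope that filling a single orbit gives an L-space whenever it gives a rational homology sphere. This is true for the origin of the torus (Example \ref{ex:torus}). Our last theorem shows that it fails in higher genus.

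\begin{thm}\label{thm:one}
Let $N$ be an irreducible rational homology sphere of Heegaard genus at least two. There is a positive pseudo-Anosov map $\phi$ with a fixed point $x$ such that the result $Y$ of surgery on the orbit of $x$ along its degeneracy slope satisfies the following:
\begin{enumerate}
\item $Y$ is a hyperbolic rational homology sphere;
\item $\pi_1(Y)$ surjects onto $\pi_1(N)$;
\item if $N$ is not an L-space, then neither is $Y$.
\end{enumerate}
Moreover, the volume of $Y$ can be made arbitrarily large.
\end{thm}

\begin{cor}\label{cor:all}
There are infinitely many one-cusped hyperbolic manifolds, fibered with positive monodromy and having first Betti number one, such that every Dehn filling has left-orderable fundamental group and no Dehn filling is an L-space.
\end{cor}

The maps in Theorem \ref{thm:one} come from Thurston's construction \cite{Thurston}, applied to the two curve systems of a positive Heegaard diagram of $N$. As the twisting exponents grow, the degeneracy fillings approach $N\#(-N)$ in a Dehn surgery space. This is how they inherit non-trivial Floer homology from $N$.

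In Section \ref{sec:notation} we fix conventions. Theorems \ref{thm:universal} and \ref{thm:knot} are proved in Section \ref{sec:links}. In Section \ref{sec:maps} we construct the maps of Theorem \ref{thm:one} and locate their degeneracy slopes. We study the filled manifolds in Section \ref{sec:filling}.

\section{Notation and conventions}\label{sec:notation}

All manifolds are connected and oriented. Heegaard Floer homology has coefficients in $\Z/2$. A rational homology sphere $Y$ is an \emph{L-space} if $\HF(Y,\mathfrak s)$ has dimension one for every spin$^c$ structure $\mathfrak s$. By the K\"unneth formula, a connected sum is an L-space exactly when all its summands are.

\begin{conv}[Slopes]\label{conv:slopes}
Let $\gamma$ be a non-singular closed orbit of a positive map. Its local stable and unstable leaves are annuli, and they induce the same framing of $\gamma$. Let $\delta$ be the corresponding longitude, oriented by the flow. This is the degeneracy slope. Let $\mu$ be the meridian, oriented clockwise in the fiber.

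We write $(p;q)$ for the slope $p\mu+q\delta$, where $q\geq0$. As in \cite{Zung}, its sign is the sign of $p$, except that the slope with $q=0$ has both signs. The distance from $(p;q)$ to $\delta$ is $|p|$.
\end{conv}

Let $P$ be a compact surface with one boundary component, and let $\psi$ be a mapping class fixing $\bd P$. We write $Y(\psi)$ for the open book with page $P$ and monodromy $\psi$. With a basepoint on $\bd P$,
\begin{equation}\label{eq:group}
\pi_1(Y(\psi))=\pi_1(P)\big/\big\langle\!\big\langle\, u^{-1}\psi(u) : u\in\pi_1(P)\,\big\rangle\!\big\rangle .
\end{equation}
The manifold $Y(\psi^n)$ is the $n$-fold cyclic cover of $Y(\psi)$ branched along the binding and determined by the page.

If $\psi$ is freely isotopic to a pseudo-Anosov map, it has a fractional Dehn twist coefficient $c(\psi)$. By definition, $c(\psi)=0$ exactly when the degeneracy slope is the meridian of the binding. In that case $Y(\psi)$ is the degeneracy filling. We have $c(\psi^n)=nc(\psi)$ for all $n\in\Z$.

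\begin{ex}\label{ex:torus}
A positive map of the torus is conjugate to a word in $\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}$ and $\begin{psmallmatrix}1&0\\1&1\end{psmallmatrix}$ which uses both letters. The degeneracy filling at the origin is the double branched cover of the corresponding alternating closed 3-braid. It is therefore an L-space \cite{OSbranched}.

For $\begin{psmallmatrix}2&1\\1&1\end{psmallmatrix}$, the complement of the orbit of the origin is the figure-eight knot complement. The degeneracy slope is the meridian of that knot, and the degeneracy filling is $S^3$.
\end{ex}

\section{Framed links of orbits}\label{sec:links}

In this section $\phi=\begin{psmallmatrix}2&1\\1&1\end{psmallmatrix}$ and $K_0\subset S^3$ is the figure-eight knot. We regard the suspension flow as a flow on $S^3\setminus K_0$.

A \emph{template} is a compact branched surface with an expanding semiflow, assembled from strips which join at branch lines. A closed orbit of an embedded orientable template is framed by the template. We use two known results.

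\begin{thm}[Birman--Williams \cite{BW}]\label{thm:BW}
There is an embedded template $\mathcal T\subset S^3\setminus K_0$ whose closed orbits correspond to those of the suspension flow, with finitely many exceptions. On each finite set of orbits, the correspondence is realized by an ambient isotopy.
\end{thm}

The template is obtained by collapsing strong stable leaves, and its strips are parallel to the weak unstable leaves. The isotopy therefore carries the template framing to the framing $\delta$.

\begin{thm}[Ghrist \cite{Ghrist}; see also {\cite[Section 3.2]{GHS}}]\label{thm:Ghrist}
There is an embedded template $\mathcal V\subset S^3$ which contains an isotopic copy of every embedded orientable template as a subtemplate. The template $\mathcal T$ contains an isotopic copy of $\mathcal V$ as a subtemplate.
\end{thm}

Ghrist concluded that every link occurs as a set of closed orbits. We need the same conclusion with framings.

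\begin{prop}\label{prop:framed}
Every framed link in $S^3$ is isotopic to a finite set of closed orbits in $S^3\setminus K_0$, framed by their degeneracy slopes.
\end{prop}

\begin{proof}
Let $L$ be the framed link, and let $r$ be the number of exceptional orbits of $\mathcal T$ in Theorem \ref{thm:BW}. Let $L'$ be a split union of $r+1$ copies of $L$.

Thicken each component of $L'$ to an oriented annulus realizing its framing, and put a branch line across each annulus. Order the annuli cyclically, and run an embedded strip from each branch line to the next. If there is only one annulus, the strip returns to its own branch line. Add a half twist to a new strip where necessary, so that the orientations match. Two strips now leave each branch line and two arrive. Let the semiflow expand each strip over the branch line at which it arrives.

The result is an embedded orientable template. Each original annulus contains a closed orbit parallel to its core, and these orbits form the framed link $L'$. By Theorem \ref{thm:Ghrist}, $L'$ is isotopic as a framed link to a set of closed orbits of $\mathcal T$. One of the $r+1$ copies of $L$ contains no exceptional orbit. Apply Theorem \ref{thm:BW} to that copy.
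\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
By the Lickorish--Wallace theorem \cite{Lickorish}, the given manifold $Y$ is surgery on a framed link $L\subset S^3$. By Proposition \ref{prop:framed}, we may take $L$ to be a set of closed orbits framed by their degeneracy slopes. By Example \ref{ex:torus}, $S^3$ is obtained from $M_\phi$ by surgery on the orbit of the origin along its degeneracy slope. Performing all these surgeries on $M_\phi$ gives $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:knot}]
The slope $(1;1)$ on a closed orbit in $S^3\setminus K_0$ is a framing. It differs from $\delta$ by a number $\epsilon=\pm1$. This number is the same for every orbit, because $\mu$ and $\delta$ are oriented by the fiber and the flow respectively.

Write $Y$ as surgery on a link $L$ with framings $f_i$. By Proposition \ref{prop:framed}, realize $L$ by closed orbits whose degeneracy framings are $f_i-\epsilon$. Then $Y$ is obtained from $S^3$ by $(1;1)$ surgery on each of these orbits. Let $K$ be the image of $K_0$ in $Y$, framed by the boundary of the fiber.

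The meridian of $K$ is the degeneracy slope of the orbit of the origin. So a non-trivial surgery on $K$ is the surgery on $M_\phi$ with slopes $(1;1)$ along $L$ and some slope $(p;q)$ at the origin, where $p\neq0$.

Since no slope is a degeneracy slope, \cite[Construction 3.2]{Zung} gives a co-orientable taut foliation. This proves (1). The surgery on $K$ is integral exactly when $|p|=1$. In that case all the surgeries on $M_\phi$ are Fried surgeries, and they produce a transitive topological Anosov flow \cite{Fried}. Such a flow is orbit equivalent to a smooth Anosov flow \cite{Shannon}. This proves (2).

Finally, the slopes $(p;q)$ with $p,q>0$ are exactly the surgery coefficients on $K$ of one sign. For these, all the slopes on $M_\phi$ are positive, and (3) follows from \cite[Theorem 1.1]{Zung}.
\end{proof}

\section{Positive maps from Heegaard diagrams}\label{sec:maps}

For the rest of the paper, $N$ is an irreducible rational homology sphere of Heegaard genus at least two.

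A Heegaard diagram $(\Sigma;\alpha_1,\dots,\alpha_g;\beta_1,\dots,\beta_g)$ is \emph{positive} if its curves can be oriented so that every intersection of an $\alpha$ curve with a $\beta$ curve is positive. Every closed oriented 3-manifold has a positive diagram \cite{Hempel}. Choose one for $N$ with $g$ as small as possible. Let $Q$ be the matrix with entries $Q_{ij}=|\alpha_i\cap\beta_j|$. It presents $H_1(N;\Z)$, so it is non-singular. In particular, the $2g$ curves form a basis of $H_1(\Sigma;\Q)$.

\begin{lem}\label{lem:fill}
Every complementary region of the diagram is a disk.
\end{lem}

\begin{proof}
Otherwise some region contains a simple closed curve $c$ which bounds no disk in that region. A disk in $\Sigma$ bounded by $c$ could not contain a curve of the diagram, and so it would lie in the region. Hence $c$ is essential in $\Sigma$.

Since $c$ misses both curve systems, it bounds a disk in each handlebody. The resulting sphere bounds a ball, so $c$ separates $\Sigma$. A side of genus $h$ holds at most $h$ disjoint, homologically independent curves. It therefore holds exactly $h$ curves of each system. The diagram is thus a connected sum of two positive diagrams of smaller genus, one for $S^3$ and one for $N$. This contradicts the choice of $g$.
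\end{proof}

\begin{cnstr}\label{cnstr:map}
Choose a point $x$ in a complementary region, and let $P$ be the complement of a small open disk about $x$. Given positive integers $m_1,\dots,m_g$ and $n_1,\dots,n_g$, define mapping classes of $P$ by
\[
a=\prod_i T_{\alpha_i}^{m_i},\qquad b=\prod_j T_{\beta_j}^{n_j},\qquad \psi=ab^{-1},
\]
where $T_c$ is the right-handed Dehn twist about $c$.
\end{cnstr}

The next lemma is Thurston's construction \cite{Thurston}. We recall the proof in order to keep track of orientations and of the point $x$.

\begin{lem}\label{lem:positive}
The class $\psi$ is represented on $(\Sigma,x)$ by a positive pseudo-Anosov map fixing $x$.
\end{lem}

\begin{proof}
The union of the curves is connected by Lemma \ref{lem:fill}. The Perron--Frobenius theorem therefore gives positive numbers $s,h_i,w_j$ with
\[
m_i\sum_j Q_{ij}w_j=s\,h_i,\qquad n_j\sum_i Q_{ij}h_i=s\,w_j .
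\]
The cell decomposition dual to the diagram has one rectangle for each intersection point and one vertex in each region. We take $x$ to be one of the vertices. Give each rectangle at a point of $\alpha_i\cap\beta_j$ width $w_j$ and height $h_i$. Since all intersections are positive, we can make every $\alpha$ curve point east and every $\beta$ curve point north. The rectangles are then glued by translations.

The horizontal cylinder about $\alpha_i$ has height $h_i$ and circumference $sh_i/m_i$. A shear by $s$ twists it $m_i$ times and fixes its boundary. The same holds for the vertical cylinders. So $a$ and $b^{-1}$ are represented by affine maps which fix every vertex. Up to changing the sign of $s$ in both, their derivatives are
$\begin{psmallmatrix}1&s\\0&1\end{psmallmatrix}$ and $\begin{psmallmatrix}1&0\\s&1\end{psmallmatrix}$.

The product has trace $2+s^2$, so its eigenvalues are positive and different from $1$. Its eigenvectors define oriented invariant foliations on the translation surface, and the map preserves their orientations.
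\end{proof}

\begin{lem}\label{lem:fdtc}
We have $c(\psi)=0$. Consequently $Y(\psi^n)$ is the degeneracy filling of the orbit of $x$ in the mapping torus of $\psi^n$, for every $n\geq1$.
\end{lem}

\begin{proof}
For arcs in $P$ with a common initial point on $\bd P$, write $\tau'\geq\tau$ if $\tau'$ is isotopic to $\tau$ or starts to its right. Mapping classes preserve this order. A class $f$ is \emph{right-veering} if $f(\tau)\geq\tau$ for every arc $\tau$. Honda, Kazez and Mati\'c \cite{HKM} show that products of right-handed twists are right-veering, and that a pseudo-Anosov class $f$ is right-veering if and only if $c(f)>0$.

Cutting $P$ along the $\beta$ curves leaves a connected surface. We can therefore band $\beta_1$ to $\bd P$ and obtain an essential arc $\tau$ which misses every $\beta$ curve. Then $\psi(\tau)=a(\tau)\geq\tau$. If $c(\psi)<0$, then $\psi^{-1}$ is right-veering, so $\tau\geq\psi(\tau)$ as well. Thus $\psi$ fixes an essential arc, which contradicts Lemma \ref{lem:positive}.

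In the same way, there is an essential arc $\tau'$ which misses every $\alpha$ curve, and $\psi^{-1}(\tau')=b(\tau')\geq\tau'$. If $c(\psi)>0$, then $\psi$ fixes $\tau'$, and we have the same contradiction.
\end{proof}

\section{The filled manifolds}\label{sec:filling}

\subsection{Fundamental group and homology}
The results of this subsection hold for every choice of exponents in Construction \ref{cnstr:map}.

\begin{lem}\label{lem:onto}
For every $n\geq1$, the group $\pi_1(Y(\psi^n))$ surjects onto $\pi_1(N)$.
\end{lem}

\begin{proof}
Attach 2-handles to $P\times[0,1]$ along the curves $\alpha_i\times\{0\}$ and $\beta_j\times\{1\}$. Call the result $N^\circ$. Its complement in $N$ consists of the 0-handle, the 3-handle and a tube through $x$ joining them. So $N^\circ$ is $N$ with a ball removed, and $\pi_1(N)$ is the quotient of $\pi_1(P)$ by the normal closure of the $2g$ curves.

Let $\rho\colon\pi_1(P)\to\pi_1(N)$ be the quotient map. A Dehn twist about one of the curves changes a loop by inserting conjugates of that curve or its inverse. Hence $\rho\circ\psi=\rho$. By \eqref{eq:group}, $\rho$ factors through $\pi_1(Y(\psi^n))$.
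\end{proof}

\begin{lem}\label{lem:QHS}
The eigenvalues of $\psi$ on $H_1(P;\Q)$ are real, positive and different from $1$. In particular, $Y(\psi^n)$ is a rational homology sphere for every $n\geq1$.
\end{lem}

\begin{proof}
Let $D$ and $E$ be the diagonal matrices with entries $m_i$ and $n_j$. Use the curves of the diagram as a basis, reversing all the $\beta_j$ if necessary. Then $\psi$ acts by
\[
\Psi=\begin{pmatrix}I&DQ\\0&I\end{pmatrix}\begin{pmatrix}I&0\\EQ^t&I\end{pmatrix},
\]
and so
\[
\Psi+\Psi^{-1}=2I+\begin{pmatrix}DQEQ^t&0\\0&EQ^tDQ\end{pmatrix}.
\]
Since $Q$ is non-singular, each diagonal block is a product of two positive definite symmetric matrices. Its eigenvalues are therefore real and positive. Every eigenvalue $\lambda$ of $\Psi$ thus satisfies $\lambda+\lambda^{-1}\in(2,\infty)$, which proves the first claim. The second follows because $H_1(Y(\psi^n);\Q)$ is the cokernel of $\Psi^n-I$.
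\end{proof}

\subsection{Floer homology}
We need two results from the literature.

\begin{thm}[Rasmussen--Rasmussen \cite{RR}]\label{thm:RR}
Let $X$ be a rational homology solid torus with at least two L-space fillings. Then its L-space slopes are either the rational points of a closed interval in the circle of slopes, or all slopes other than the rational longitude.
\end{thm}

We do not assume that $X$ is irreducible. The general case follows from the irreducible one by prime decomposition and the K\"unneth formula.

\begin{thm}[Hendricks--Lidman--Lipshitz \cite{HLL}]\label{thm:HLL}
Let $\pi\colon Y'\to Y$ be the double cover branched along a null-homologous knot and determined by a Seifert surface. Then every spin$^c$ structure $\mathfrak s$ on $Y$ satisfies
\[
\dim\HF(Y',\pi^*\mathfrak s)\geq\dim\HF(Y,\mathfrak s).
\]
\end{thm}

\begin{prop}\label{prop:NLS}
Suppose that $N$ is not an L-space. Then the exponents in Construction \ref{cnstr:map} can be chosen so that $Y(\psi^{2^k})$ is not an L-space for any $k\geq0$.
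\end{prop}

\begin{proof}
Identify $Y(\mathrm{id})$ with the boundary of $P\times[0,1]\times[0,1]$. Its pages are the copies of $P$ over the boundary of the square. Place the $\alpha$ curves on the page over $(0,\frac12)$ and the $\beta$ curves on the page over $(1,\frac12)$. They form a link $J$ with $2g$ components. We measure surgery coefficients on $J$ against the page framing. Then $Y(\psi)$ is obtained by $-1/m_i$ surgery on each $\alpha_i$ and $1/n_j$ surgery on each $\beta_j$.

First consider $0$ surgery on every component. Attaching four-dimensional 2-handles along $J$ with the page framing is the same as attaching three-dimensional 2-handles to $P\times[0,1]$ and then multiplying by an interval. The result is $N^\circ\times[0,1]$, with $N^\circ$ as in the proof of Lemma \ref{lem:onto}. Its boundary is $N\#(-N)$. This is a rational homology sphere which is not an L-space.

Now change the coefficients one at a time. Suppose that the current surgery is a rational homology sphere and not an L-space, and that some component of $J$ still has coefficient $0$. Let $X$ be the manifold obtained by leaving that component unfilled. Then $X$ is a rational homology solid torus, and $0$ is neither an L-space slope nor the rational longitude.

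It follows that $0$ has a neighborhood which contains no L-space slope and misses the rational longitude. This is clear if $X$ has at most one L-space slope, and otherwise it follows from Theorem \ref{thm:RR}. For large $m$, the neighborhood contains both $1/m$ and $-1/m$. Replace $0$ by $-1/m$ if the component is an $\alpha$ curve, and by $1/m$ if it is a $\beta$ curve. The new surgery is again a rational homology sphere and not an L-space.

After $2g$ steps we have exponents for which $Y(\psi)$ is not an L-space. Each $Y(\psi^{2^{k+1}})$ is the double cover of $Y(\psi^{2^k})$ branched along the binding. By Theorem \ref{thm:HLL} and induction on $k$, each of these manifolds has a spin$^c$ structure in which $\HF$ has dimension greater than one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
If $N$ is not an L-space, choose exponents by Proposition \ref{prop:NLS}. Otherwise choose them arbitrarily.

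The complement of the binding in $Y(\psi)$ is hyperbolic, because its monodromy is pseudo-Anosov. Consider the orbifold with underlying space $Y(\psi)$ and cone angle $2\pi/n$ along the binding. By Thurston's hyperbolic Dehn surgery theorem \cite{ThurstonNotes}, it is hyperbolic for all large $n$, and its volume converges to that of the binding complement. The manifold $Y(\psi^n)$ is an $n$-fold orbifold cover of it. So $Y(\psi^n)$ is hyperbolic for large $n$, and its volume tends to infinity.

Take $n=2^k$ large, and let $\phi$ be the $n$th power of the map in Lemma \ref{lem:positive}. It is positive and fixes $x$. By Lemma \ref{lem:fdtc}, its degeneracy filling at $x$ is $Y=Y(\psi^n)$. The remaining claims are Lemma \ref{lem:QHS}, Lemma \ref{lem:onto} and Proposition \ref{prop:NLS}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Take $N$ to be the Brieskorn sphere $\Sigma(2,3,7)$. It has left-orderable fundamental group \cite{BRW} and is not an L-space \cite{BGW}. Let $\phi$ and $x$ be given by Theorem \ref{thm:one}, and let $X$ be the complement of the orbit of $x$. Then $b_1(X)=1$ by Lemma \ref{lem:QHS}. Varying $k$ gives infinitely many such manifolds, distinguished by volume.

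The degeneracy filling of $X$ is irreducible, and its fundamental group surjects onto a non-trivial left-orderable group. So that fundamental group is left-orderable by \cite[Theorem 1.1]{BRW}. The filling is not an L-space by Theorem \ref{thm:one}.

Every other filling has left-orderable fundamental group by \cite[Theorem 1.1]{Zung}. It also carries a co-orientable taut foliation, and so it is not an L-space \cite{OSgenus,Bowden,KR}.
\end{proof}

\section{Remarks and questions}

\begin{itemize}
\item Is every closed oriented 3-manifold the degeneracy filling of a \emph{single} orbit of a positive pseudo-Anosov map? Theorem \ref{thm:knot} gives this for a single orbit of an Anosov flow, but the knot it produces need not be fibered.

\item The manifolds $Y$ used in Corollary \ref{cor:all} satisfy conditions (2) and (3) of the L-space conjecture, so they should carry taut foliations. It would be interesting to build such a foliation from the Heegaard diagram together with a taut foliation of $N$.

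\item For which positive diagrams is $Y(\psi)$ an L-space for every choice of exponents? By Proposition \ref{prop:NLS}, it is necessary that $N$ be an L-space.
\end{itemize}

\end{document}
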